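\documentclass[sigconf,screen,nonacm]{acmart}
\usepackage{amsmath,amsthm,thm-restate,enumitem}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{function}{Function}{:}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\myparagraph}[1]{\vspace{.03in}\noindent{\bf #1.}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\spine}{\mathsf{Spine}}
\newcommand{\Open}{\textsc{Open}}
\newcommand{\Close}{\textsc{Close}}
\newcommand{\Chain}{\textsc{Chain}}

\begin{document}

\title{Fully-Dynamic Single-Linkage Dendrograms without Dynamic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single-linkage dendrogram (SLD) of a weighted forest records the clusters that appear as its edges are contracted from lightest to heaviest. De Man, Dhulipala and Gowda (SPAA 2025) showed that an SLD of height $h$ on $n$ vertices can be updated in $O(h)$ time after an edge insertion and in $O(h\log(1+n/h))$ time after an edge deletion. Their proof relies on rake-compress trees with batched connectivity queries.

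We give an elementary proof of this theorem, and improve the deletion time to the optimal $O(h)$. Besides the dendrogram, we store only two pointers for each arc of an Euler tour, leading to the nearest heavier arc on either side. An update makes a constant number of passes over lists of length $O(h)$. Its analysis consists of three short lemmas and uses no outside result. With standard array and list primitives, the same algorithm takes $O(h)$ work and $O(\log n+\log^2 h)$ depth, which also improves the known bounds for a single parallel update.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Single-linkage clustering begins with one cluster per point and repeatedly unites the two closest clusters. The history of these unions is a binary tree, the \emph{single-linkage dendrogram} (SLD). It depends only on a minimum spanning forest of the data~\cite{GR69}. To keep the clustering of changing data up to date, one must therefore maintain the SLD of a forest that gains and loses edges.

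De Man, Dhulipala and Gowda~\cite{DDG25} introduced this problem. Their main fully-dynamic result~\cite[Theorem~1.1]{DDG25} is a deterministic algorithm with insertion time $O(h)$ and deletion time $O(h\log(1+n/h))$, where $h$ is the height of the SLD. An update affects only the two leaf-to-root paths, or \emph{spines}, that begin at the endpoints of the edge. An insertion merges these sorted paths~\cite{DDGG24}, and a deletion pulls them apart.

The difficulty lies in the deletion. Every edge on the two spines must be assigned to one side of the cut, and these edges may be far apart in the forest. The solution in~\cite{DDG25} keeps the forest in a rake-compress (RC) tree~\cite{ABHVW04,AB24} and asks it $O(h)$ connectivity queries. A complete proof along these lines includes dynamic tree contraction, a reduction to bounded degree, and a bound on the overlap of the query paths. The queries also account for the logarithmic factor. We know of no other proof of the theorem, which prompts the following question.

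\begin{question}\label{q:main}
Can the two spines be separated in $O(h)$ time, with no dynamic tree data structure?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:main} with two deterministic algorithms:
\begin{itemize}[itemsep=0pt,leftmargin=15pt]
\item A sequential algorithm that uses only linked lists and takes $O(h)$ time per update.
\item A parallel implementation of it with $O(h)$ work.
\end{itemize}
Both allow arbitrary degrees and use weights only in comparisons. All bounds hold in the worst case.

\myparagraph{Sequential Updates}
An Euler tour shows the two sides of an edge: they are the two stretches between its two traversals. We need only the part of the tour that belongs to the spines. We let each arc of the tour point to the nearest heavier arc in each direction. The key observation is that \emph{these pointers lead to ancestors in the dendrogram}. Hence the pointers stored on the spines never leave the spines, and they determine exactly the part of the tour that we need. An update rebuilds this part as a linked list, cuts or links it, and takes it apart again. No other pointer changes.

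\begin{restatable}[Sequential Updates]{theorem}{seqthm}\label{thm:seq}
The SLD of an $n$-vertex weighted forest can be maintained explicitly and deterministically in $O(n)$ space, so that every edge insertion and every edge deletion takes $O(h)$ worst-case time, where $h$ is the height of the SLD.
\end{restatable}

Since $h\le n$, this implies Theorem~1.1 of~\cite{DDG25}.

\myparagraph{Parallel Updates}
Theorem~1.3 of~\cite{DDG25} is the parallel form of that result. It uses a second RC tree to perform an update in $O(h\log(1+n/h))$ work and $O(\log n\log h)$ depth. It is implied by the next theorem, which needs neither RC tree.

\begin{restatable}[Parallel Updates]{theorem}{parthm}\label{thm:par}
In the binary fork-join model, the SLD can be maintained explicitly and deterministically with $O(h)$ work and $O(\log n+\log^2 h)$ depth per edge insertion or deletion.
\end{restatable}

The output-sensitive insertions and the batch updates of~\cite{DDG25} are separate results, and we do not reprove them.

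\section{Preliminaries}\label{sec:prelims}

\subsection{Single-Linkage Clustering}

Let $F=(V,E)$ be an edge-weighted forest on $n$ vertices. A \defn{node} is a vertex or an edge of $F$. We order the nodes totally: first the vertices by index, then the edges by weight, with ties broken by endpoints. Sets of nodes are kept as sorted lists, so unions and intersections take linear time. We write $X_{>e}$ and $X_{<e}$ for the nodes of $X$ that are larger and smaller than $e$.

The \defn{cluster} of a vertex $z$ is $C(z)=\{z\}$. The cluster $C(f)$ of an edge $f$ is the set of vertices reachable from $f$ along edges that are at most $f$. This is the cluster formed when single-linkage clustering contracts $f$. A cluster survives until the smallest edge leaving it is contracted. The \defn{single-linkage dendrogram} is thus the binary forest on the nodes with parent function
\begin{equation}\label{eq:parent}
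p(x)=\text{the smallest edge with exactly one end in } C(x),
\end{equation}
where $x$ is a root if no such edge exists.

For a vertex $z$, the \defn{spine} $\spine(z)$ is the path from the leaf $z$ to its root. It lists the nodes $x$ with $z\in C(x)$ in increasing order. By the definition of $C(f)$:
\begin{itemize}[leftmargin=20pt]
\item[$(*)$] An edge $f$ in the tree of $z$ lies on $\spine(z)$ if and only if $f$ is the largest edge of the path in $F$ that starts at $z$ and ends by crossing $f$.
\end{itemize}
The \defn{height} $h$ is the largest number of nodes on a spine. The representation in~\cite{DDG25} omits the leaves, which changes $h$ by an additive constant.

\subsection{The Dynamic SLD Problem}

\begin{problem}[Fully-Dynamic SLD~\cite{DDG25}]
A forest $F$ undergoes insertions of weighted edges between different trees and deletions of existing edges. After each update, every node $x$ must hold a pointer to $p(x)$.
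\end{problem}

An edge is specified by its endpoints. Our bounds hold whether $h$ is measured before or after the update.

\subsection{Parallel Model and Primitives}\label{sec:model}

This subsection is used only for Theorem~\ref{thm:par}. We measure work and depth in the binary fork-join model~\cite{BFGS20}, counting the allocation of an uninitialized array as one step. On inputs of size $m$, the following tasks have deterministic CREW PRAM algorithms with $O(m)$ work and $O(\log m)$ time:
\begin{itemize}[itemsep=0pt,leftmargin=15pt]
\item ordinary and segmented prefix sums, filtering an array, merging two sorted arrays, and listing a binary tree in in-order~\cite{JaJa92};
\item finding, for every entry of an array, the nearest larger entry on each side~\cite{BSV93}.
\end{itemize}
Running each PRAM step as a parallel loop gives $O(m)$ work and $O(\log^2 m)$ depth in our model.

\subsection{Euler Tours}\label{sec:tours}

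Each edge $\{y,z\}$ owns two \defn{arcs}, $(y,z)$ and $(z,y)$. Each vertex $z$ owns one arc, the \defn{loop} $(z,z)$. Arcs are ordered by their owners, and the two arcs of an edge by any fixed rule. A \defn{tour} of a tree is a closed walk that uses each of its arcs once, read as a cyclic sequence.

Tours are linked and cut in the usual way~\cite{HK95,Tarjan97}. To insert $\{u,v\}$, write the tours of the two trees as sequences $U$ and $W$ that begin with the loops at $u$ and $v$. The new tour is
\begin{equation}\label{eq:tour}
U\;(u,v)\;W\;(v,u).
\end{equation}
Conversely, every tour of a tree with an edge $\{u,v\}$ has the form~\eqref{eq:tour}. No other edge joins the side of $u$ to the side of $v$, so $U$ and $W$ are tours of these two sides, and we keep them when the edge is deleted. In both cases, an arc gets a new successor only if it ends at $u$ or $v$, and a new predecessor only if it starts at $u$ or $v$.

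\section{Maintaining Dendrograms with Nearest Larger Arcs}\label{sec:algs}

In the analysis, each tree has a tour that evolves as in Section~\ref{sec:tours}. The algorithm does not keep the tours as lists. It stores the parent pointers, and two pointers $L(a)$ and $R(a)$ for each arc $a$.

\begin{invariant}\label{inv}
Between updates, $L(a)$ and $R(a)$ are the first arcs larger than $a$ that are met by following the tour backward and forward from $a$. If $a$ is the largest arc of its tour, then $L(a)=R(a)=a$.
\end{invariant}

We start from the forest with no edges, where each loop points to itself. Any other initial forest can be built by insertions.

\subsection{Sequential Update Algorithms}\label{sec:seq}

Let $e=\{u,v\}$ be the edge being inserted or deleted, and let $F^-$ and $F^+$ be the forests without and with $e$. Let $P$ and $Q$ be the spines of $u$ and $v$ in $F^-$. They lie in different trees, so they are disjoint.

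\myparagraph{Changes to the Dendrogram}
The first lemma is a form of the spine-merge property of Dhulipala et al.~\cite{DDGG24}.

\begin{lemma}\label{lem:spines}
In $F^+$,
\[
\spine(u)=P\cup\{e\}\cup Q_{>e},\qquad
\spine(v)=Q\cup\{e\}\cup P_{>e}.
\]
Every node outside $P\cup Q\cup\{e\}$ has the same parent in $F^-$ and $F^+$.
\end{lemma}

\begin{proof}
Apply $(*)$ at $u$. The edge $e$ qualifies. The path from $u$ to an edge on its own side is the same in both forests, so that side contributes $P$. The path from $u$ to an edge $f$ on the other side is $e$ followed by the path from $v$, so $f$ qualifies exactly when $f\in Q$ and $f>e$. The case of $v$ is symmetric.

The cluster in $F^-$ of any other node contains neither $u$ nor $v$. Adding $e$ changes neither this cluster nor the edges leaving it, so by~\eqref{eq:parent} the parent is the same.
\end{proof}

Call the nodes of $P\cup Q\cup\{e\}$ and their arcs \defn{active}. By Lemma~\ref{lem:spines}, in \emph{each} of the two forests a node is active if and only if its cluster contains $u$ or $v$. In particular there are at most $2h+1$ active nodes.

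\myparagraph{Changes to the Arc Pointers}
The next lemma is the heart of the proof. It says that an update can ignore all inactive arcs.

\begin{lemma}\label{lem:local}
Let $a$ be an arc of $F^-$ or $F^+$, with $L(a)$ and $R(a)$ as in Invariant~\ref{inv}.
\begin{enumerate}[label=(\roman*),itemsep=0pt,leftmargin=20pt]
\item If $a$ is active, then so are $L(a)$ and $R(a)$.
\item If $a$ is inactive, then $L(a)$ and $R(a)$ are the same in both forests.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we consider only $R(a)$. Let $x$ own $a$. If $a$ is the largest arc of its tour, then (i) is trivial. In this case $C(x)$ is the whole tree, so in (ii) the update does not touch the tour.

Otherwise let $y$ own $R(a)$. Follow the tour from $a$ up to, but not including, $R(a)$. This walk uses only arcs that are at most $a$, so \emph{it stays inside $C(x)$}.

(i) The walk ends at the tail of $R(a)$, which lies in $C(y)$. So the clusters $C(x)$ and $C(y)$ meet, and $x\le y$ gives $C(x)\subseteq C(y)$. Hence $C(y)$ also contains $u$ or $v$.

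(ii) The walk visits neither $u$ nor $v$, so each of its arcs has the same successor in both forests. Hence the whole stretch from $a$ to $R(a)$ is the same in both.
\end{proof}

\myparagraph{Opening and Closing Rings}
The \defn{ring} of a tree that contains $u$ or $v$ is its tour with the inactive arcs left out. There are two rings in $F^-$ and one in $F^+$. The rings are \defn{open} if the pointers $L$ and $R$ of the active arcs represent them as circular doubly linked lists. They are \defn{closed} if these pointers satisfy Invariant~\ref{inv}.

The first two functions of Algorithm~\ref{alg:seq} pass between these states. They use the ``dancing links'' technique~\cite{HN79,Knuth00}: an item removed from a doubly linked list keeps its own pointers, which later suffice to put it back.

\begin{lemma}\label{lem:rings}
Let $S$ be the set of active nodes of $F^-$ or of $F^+$. Then $\Close(S)$ turns open rings into closed rings, and $\Open(S)$ turns closed rings into open rings. Each takes $O(|S|)$ time and modifies only active arcs.
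\end{lemma}

\begin{proof}
Run $\Close$ on the open rings. It removes the arcs from their lists in increasing order, except that the last arc of a list is left pointing to itself. When $a$ is reached, its list consists of $a$ and the larger arcs of its ring. So $L(a)$ and $R(a)$ are its nearest larger \emph{active} arcs, or $a$ itself if there are none. By Lemma~\ref{lem:local}(i), these are the values in Invariant~\ref{inv}. No later step changes them, so the rings end up closed.

The step of $\Open$ for $a$ exactly undoes the step of $\Close$ for $a$, and $\Open$ takes the arcs in the opposite order. Invariant~\ref{inv} determines the closed state uniquely. From that state $\Open$ therefore retraces the run above backward, and ends with the open rings.
\end{proof}

\begin{algorithm}[t]
\caption{Inserting and deleting an edge.}\label{alg:seq}
\function{$\Open(S)$}{
  \For{each arc $a$ of $S$, in decreasing order}{
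    $R(L(a))\gets a$;\quad $L(R(a))\gets a$\;
  }
}
\function{$\Close(S)$}{
  \For{each arc $a$ of $S$, in increasing order}{
    $R(L(a))\gets R(a)$;\quad $L(R(a))\gets L(a)$\;
  }
}
\function{$\Chain(X)$}{
  Set the parent of each node of $X$ to the next larger node of $X$, and make the largest a root.\;
}
\function{$\textsc{Insert}(e=\{u,v\})$}{
  $P\gets\spine(u)$;\quad $Q\gets\spine(v)$\;
  $\Open(P\cup Q)$\;
  Link the two rings by $e$.\;
  $\Close(P\cup Q\cup\{e\})$\;
  $\Chain(P\cup\{e\}\cup Q_{>e})$;\quad $\Chain(Q\cup\{e\}\cup P_{>e})$\;
}
\function{$\textsc{Delete}(u,v)$}{
  $S\gets\spine(u)\cup\spine(v)$\;
  $e\gets\min(\spine(u)\cap\spine(v))$\;
  $\Open(S)$\;
  Cut the ring at $e$, and remove $e$ from $S$.\;
  $P\gets$ the nodes of $S$ with an arc in the ring of $u$\;
  $Q\gets S\setminus P$\;
  $\Close(S)$\;
  $\Chain(P)$;\quad $\Chain(Q)$\;
}
\end{algorithm}

Open rings are linked and cut by the same rule~\eqref{eq:tour} as tours. The loops at $u$ and $v$ are active, so neither $U$ nor $W$ becomes empty when inactive arcs are left out. We write $a\to b$ for the two assignments $R(a)\gets b$ and $L(b)\gets a$.

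\myparagraph{Insertions}
We read $P$ and $Q$ by following parent pointers, and open the two rings of $F^-$. Let $a$ and $b$ be the arcs that precede $(u,u)$ and $(v,v)$ in these rings. Setting
\[
a\to(u,v)\to(v,v)\qquad\text{and}\qquad b\to(v,u)\to(u,u)
\]
gives the open ring of $F^+$. We close it, and write the parent pointers along the two new spines given by Lemma~\ref{lem:spines}.

\myparagraph{Deletions}
We read the spines of $u$ and $v$ in $F^+$. By Lemma~\ref{lem:spines}, their union $S$ is the set of active nodes and their smallest common node is $e$. We open the ring of $F^+$. Setting
\[
L((u,v))\to R((v,u))\qquad\text{and}\qquad L((v,u))\to R((u,v))
\]
gives the two open rings of $F^-$. The ring through $(u,u)$ consists of the active arcs on the side of $u$, which are the arcs of $P$. We walk around it once and mark their owners. One scan of $S\setminus\{e\}$ then produces $P$ and $Q$ in sorted order and clears the marks. Finally we close the rings and write the parent pointers along $P$ and $Q$.

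\myparagraph{Correctness and Cost}
After either update, the active nodes have the right parents because they make up the two new spines. The other nodes have the right parents by Lemma~\ref{lem:spines}. Invariant~\ref{inv} holds for the active arcs by Lemma~\ref{lem:rings}, and for the other arcs by Lemma~\ref{lem:local}(ii). An update makes a constant number of passes over lists of length $O(h)$, and each node and arc occupies constant space. This completes the proof of Theorem~\ref{thm:seq}.

\seqthm*

\myparagraph{Example}
Take a path whose edges have weights $5,1,3,2,4$ in this order, and delete the edge $\{u,v\}$ of weight $2$, where $u$ is the end shared with edge $3$. Write $i<i'$ for the arcs of edge $i$. With the inactive loops omitted, the tour is
\[
u\;\;3\;\;1\;\;5\;\;5'\;\;1'\;\;3'\;\;2\;\;v\;\;4\;\;4'\;\;2'.
\]
Edge $1$ is inactive, so edge $5$ touches no other active edge and its endpoints do not reveal its side. Without reading edge $1$, $\Open$ builds the ring $u\,3\,5\,5'\,3'\,2\,v\,4\,4'\,2'$. Cutting it at $2$ and $2'$ gives $P=\{u,3,5\}$ and $Q=\{v,4\}$. The pointers $L(1)=3$, $R(1)=5$, $L(1')=5'$ and $R(1')=3'$ remain correct.

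\subsection{Parallel Update Algorithms}\label{sec:par}

We run Algorithm~\ref{alg:seq} with sets and rings held in arrays. Set operations become merges and filters. Marking and $\Chain$ become parallel loops. Linking or cutting a ring copies a constant number of subarrays. It remains to open and close rings, and to read spines.

\myparagraph{Opening and Closing in Parallel}
Write a ring as a sequence that begins with its largest arc $M$. To close it, append a copy of $M$, compute all nearest larger entries, and let $M$ point to itself.

To open it, consider the \emph{Cartesian tree} of this sequence: the largest entry is the root, and the entries before and after it recursively form the left and right subtrees. By Lemma~\ref{lem:local}(i), the subtree of an arc $a\neq M$ is the part of the ring strictly between $L(a)$ and $R(a)$. The recursion creates this part when it splits at the smaller of these two arcs. So $a$ is the right child of $L(a)$ if $L(a)\le R(a)$, and the left child of $R(a)$ otherwise. One parallel loop builds the tree, and its in-order listing is the ring. By Section~\ref{sec:model}, both operations take $O(h)$ work and $O(\log^2h)$ depth.

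\myparagraph{Reading a Spine}
We keep the heavy paths~\cite{ST83} of the dendrogram in stacks. Each node $x$ stores its children and its size $|C(x)|$, and each internal node designates a child of maximum size as \defn{heavy}. Descending from $x$ through heavy children reaches a leaf $\ell(x)$ after $d(x)$ steps. We store these two values, and keep $x$ at position $d(x)$ of a stack that belongs to $\ell(x)$.

A stack is a doubly linked list of arrays of lengths $1,2,4,\ldots$, of which only the last may be partly filled. Any $t$ consecutive entries lie in $O(1+\log t)$ arrays. So we can read, pop or push $t$ entries at the top in $O(t)$ work and $O(1+\log t)$ depth.

To read $\spine(u)$, start with $x=u$. The spine runs through the stack of $\ell(x)$ from position $d(x)$ to the top, and continues at the parent of the top node. The top node is not a heavy child, so this last step at least doubles the size. The spine thus has at most $\min(h,1+\log_2 n)$ segments. We locate them one after another and copy them in parallel, in $O(h)$ work and $O(\log n)$ depth.

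\myparagraph{Repairing the Stacks}
In both forests the children of an inactive node are inactive, and inactive nodes keep their parents. So an inactive node keeps its whole subtree, and its fields stay valid. The active nodes form the top segments found when the two spines were read. We pop those of $\spine(u)$, and then what remains of those of $\spine(v)$. The new children of an active node are its old inactive children and its predecessors on the two new spines.

In the new dendrogram the active nodes form at most three disjoint upward paths. After a deletion these are $P$ and $Q$. After an insertion they are $P_{<e}$, $Q_{<e}$ and the path from $e$ to the root. We process the paths in the order listed.

On a path $x_1<\dots<x_m$, every child of $x_i$ other than $x_{i-1}$ is inactive or already processed. One prefix sum therefore gives all sizes, and the sizes give the heavy children. Break the path before each $x_i$ whose heavy child is not $x_{i-1}$. A piece that starts at the leaf $u$ or $v$ is pushed onto the stack of that leaf, which is empty. Any other piece starts at a node with a heavy child $y$, and is pushed onto the stack of $\ell(y)$. Here $y$ is the top entry, because only its parent could lie directly above it, and that parent is active and has not yet been pushed. Different pieces go to different stacks, so we push them and set $\ell$ and $d$ in parallel.

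The repair takes $O(h)$ work and $O(\log^2 h)$ depth. Adding the costs of all steps proves Theorem~\ref{thm:par}.

\parthm*

\section{Discussion of Optimality}

The bound $O(h)$ cannot be improved for either kind of update, as the construction of~\cite[Theorem~5.1]{DDG25} shows. Take two stars with edge weights $1,3,\ldots,2m-1$ and $2,4,\ldots,2m$, and join their centers by an edge of weight $0$. For each $1\le i\le 2m-2$, the parent of edge $i$ changes from $i+2$ to $i+1$. Deleting the new edge changes it back. The height is $\Theta(m)$ throughout, so each update must write $\Omega(h)$ pointers. Theorem~\ref{thm:seq} closes the logarithmic gap that was left for deletions, and Theorem~\ref{thm:par} closes it for the work of both parallel updates.

\section{Related Work}

\myparagraph{Dynamic Dendrograms}
The closest work is that of De Man, Dhulipala and Gowda~\cite{DDG25}. The problem is theirs, as is the plan of deleting an edge by splitting the spines according to the sides of the cut. Our contribution is Invariant~\ref{inv} with Lemma~\ref{lem:local}, which finds those sides without connectivity queries. Earlier, Tseng et al.~\cite{TDS22} maintained the minimum spanning forest in parallel and noted that one update can cause $\Omega(n)$ changes to the SLD. Demaine et al.~\cite{DLW14} studied Cartesian trees of trees under leaf updates. Bicsi and Bud\u{a}u~\cite{BB26} recently gave a very short structure for incremental minimum spanning forests. It represents the SLD only implicitly and has no deletion operation.

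\myparagraph{Merging Spines}
Dhulipala et al.~\cite{DDGG24} introduced spine merging for static SLD computation, extending the Cartesian tree algorithm of Shun and Blelloch~\cite{SB14}. Merging root paths of heap-ordered trees is also the basic operation of the mergeable trees of Georgiadis et al.~\cite{GKSTW11}.

\myparagraph{Tours and Reversible Lists}
Linking and cutting Euler tours is familiar from Henzinger and King~\cite{HK95}, and the version with loops from Tarjan~\cite{Tarjan97}. Both keep the tours in search trees. Undoing removals from a doubly linked list is due to Hitotumatu and Noshita~\cite{HN79} and was popularized by Knuth~\cite{Knuth00}. Finding nearest larger values by removing list items in sorted order is folklore, and the connection between these values and Cartesian trees is classical~\cite{BSV93,SB14}. Undoing only an ancestor-closed set of contractions is similar in spirit to the selective refinement of progressive meshes~\cite{Hoppe97}.

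\section{Conclusion}

Two pointers per arc suffice to maintain a single-linkage dendrogram in optimal $O(h)$ time per update. The reason is that an Euler tour cannot leave the cluster of an arc before it meets a larger arc. Our updates visit both spines in full, even when few parents change. They therefore do not settle the question raised in~\cite{DDG25} of whether deletions can be made output-sensitive.

\end{document}
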